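# Breakdown of antiferromagnetic order in systems of magnetic dipoles on a square lattice with weak quenched disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study by rigorous methods classical dipoles on a square lattice. Each dipole is confined to two perpendicular easy axes, tilted by an independent angle uniform in $[-\Delta,\Delta]$. Monte Carlo work has indicated that the collinear antiferromagnet of the pure system survives up to $\Delta\approx0.7$. We prove, for the untruncated interaction, that arbitrarily weak disorder breaks it into exponentially large domains at low temperature. The imbalance between the two domain orientations in an $L\times L$ sample is at most $C\Delta^{-2}[(\ln L)^{-1/4}+e^{-c/(\Delta^2+T)}]$. The ground state staggered magnetization therefore jumps at $\Delta=0$, from $1$ to at most $1/\sqrt2$. For every $0<\Delta\le\pi/4$ and $T>0$ we also prove that the staggered magnetization vanishes, unless the uniform susceptibility is infinite or there are uncountably many pure states.

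## I. Introduction

Planar arrays of nanomagnets are close realizations of systems of classical dipoles, and the order they adopt depends delicately on geometry and anisotropy. On a square lattice with easy axes along the lattice directions, the ground states are four collinear patterns, made of ferromagnetic lines of alternating sign [1,2]. Alonso [3] tilted the easy axes at random by angles up to $\Delta$ and simulated systems of side $L\le32$. He found strong long-range order up to $\Delta\approx0.7$, and signs of weak order near $\Delta=\pi/4$. Later simulations of diluted and randomly displaced XY dipoles also reported ordered phases at weak disorder [4].

There is reason to doubt that such order persists in large systems. Disorder that respects spin reversal can still act as a random field on the *orientation* of an antiferromagnetic pattern, and the Imry–Ma argument [5] then predicts domains. This mechanism is known, from heuristic arguments and simulations, for frustrated Ising magnets [6,7].

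The rigorous theory is due to Aizenman and Wehr [8]. Dario, Harel and Peled [9] obtained a rate $(\ln\ln L)^{-1/4}$ for general short-range systems, and Ref. [10] treats the breaking of a spatial symmetry in the hard-core model. These theorems do not apply here, for two reasons. First, a $1/r^3$ interaction gives a square of side $L$ a boundary energy as large as $L\ln L$, which exceeds the random gain. Indeed, the planar random field Ising model with ferromagnetic $1/r^3$ couplings does order [11]. Second, the theorems control the quantity conjugate to the disorder, which here is a torque and not the order parameter.

The aim of this paper is to deal with both difficulties and to address the question raised in Ref. [3] of a threshold of disorder. We show that at low temperature there is no positive threshold below which the collinear state is stable. We then exclude a conventional antiferromagnetic phase at every $\Delta>0$ and $T>0$.

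## II. Model and calculation

The spin at $i=(x_i,y_i)\in\mathbb Z^2$ is $S_i=(\cos\theta_i,\sin\theta_i)$, where $\theta_i=\psi_i+n_i\pi/2$ and $n_i\in\mathbb Z_4$. The quenched angles $\psi_i$ are independent and uniform in $[-\Delta,\Delta]$. The energy of a finite set $A$ is
$$
H_A=\frac12\sum_{i,j\in A}S_i\cdot J(j-i)S_j,\qquad J(r)=\frac{1-3\,\hat r\otimes\hat r}{|r|^3},\quad J(0)=0 .
$$
We write $\mathbb E$ for the disorder average. Brackets $\langle\cdot\rangle$ denote the thermal average in a square $\Lambda$ of $N=L^2$ sites, $L$ even, with the periodic nearest-image convention of Ref. [3]. That Hamiltonian differs from $H_\Lambda$ by at most $CL\ln L$, and the same bound holds for the interaction of $\Lambda$ with its complement. The constants $C,c>0$ may change from line to line. They do not depend on $\Delta$, $T$ or $L$ unless we say so.

The staggered magnetization is
$$
m=N^{-1}\sum_i\big((-1)^{y_i}S_i^x,\,(-1)^{x_i}S_i^y\big),\qquad \phi=|m| .
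$$
Let $s_i$ be the spin obtained by setting $\psi_i=0$, and let $\sigma_i=((-1)^{y_i}s_i^x,(-1)^{x_i}s_i^y)$. The four *collinear patterns* are those with constant $\sigma$. A nearest-neighbor bond is *broken* if $\sigma$ differs at its ends, and $D$ is the fraction of broken bonds. The imbalance between the two orientations is
$$
Q=N^{-1}\sum_i\eta_i,\qquad \eta_i=(-1)^{n_i}.
$$
Fractions $(1\pm Q)/2$ of the $s_i$ lie along the two axes, and $|S_i-s_i|\le\Delta$. Hence
$$
\phi\le(1+|Q|)/\sqrt2+\Delta. \tag{1}
$$

Let $F_A=T\ln\sum_ne^{-H_A/T}$ and $p=\lim\mathbb EF_\Lambda/N$. For disjoint sets $A,A'$ we have
$$
F_{A\cup A'}\ge F_A+F_{A'},\qquad \operatorname{Var}F_A\le C|A|,\qquad 0\le pN-\mathbb EF_\Lambda\le CL\ln L. \tag{2}
$$
The first bound is Griffiths' argument [12]: apply Jensen's inequality and note that the interaction between $A$ and $A'$ is odd under reversal of the spins in $A$. The second is the Efron–Stein inequality [13]. The third, and the existence of $p$, follow by tiling large squares with copies of $\Lambda$.

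A *state* $\mu$ is a law of $(\psi,n)$ on $\mathbb Z^2$ that is invariant under translations by $2\mathbb Z^2$ and has the given marginal for $\psi$. We write $\mu_\psi$ for the conditional law of the spins, and $\bar\mu$ for the average of the four translates of $\mu$. Let $e(\mu)$ be the energy per site and $\mathcal S(\mu)$ the mean entropy of $\mu_\psi$ per site. By the Gibbs variational principle, the excess free energy
$$
\varepsilon(\mu)=p-T\mathcal S(\mu)+e(\mu)
$$
is nonnegative. If $A$ is a union of squares from one $2\times2$ tiling, the chain rule shows that the mean entropy of $\mu_\psi$ in $A$ is at least $|A|\mathcal S(\mu)$.

Let $M_\ell$ be the average of $S_i$ over an $\ell\times\ell$ block. For $R$ a power of two, put
$$
B_R(\mu)=\sum_{\ell=2,4,8,\dots,R}\bar\mu(|M_\ell|^2).
$$
We first show that this quantity replaces the logarithm in the mean boundary energy. Write $W_A=\sum_{i\in A,\,j\notin A}S_i\cdot J(j-i)S_j$, and let $|\partial A|$ be the number of bonds leaving $A$.

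**Lemma 1.** *If $A$ lies in a square of side $KR$, then $|\bar\mu(W_A)|\le C_K|\partial A|\,(1+B_R(\mu))$.*

*Proof.* We have $J=-\nabla\otimes\nabla|r|^{-1}$. Cut off $|r|^{-1}$ smoothly near the origin and apply Poisson summation. This shows that, in the Brillouin zone, $\hat J(q)$ equals $2\pi\,q\otimes q/|q|$ plus a smooth function. Therefore
$$
\Gamma(q,k)=\hat J(q)-\tfrac12\hat J(q+k)-\tfrac12\hat J(q-k)
$$
satisfies $\|\Gamma\|\le C\min(|k|,|k|^2/|q|)$. Let $\nu$ be the matrix spectral measure of $S$ under $\bar\mu$; its trace has mass one. Parseval's identity gives
$$
\bar\mu(W_A)=\int\frac{d^2k}{(2\pi)^2}\,|\hat 1_A(k)|^2\int\operatorname{tr}[\Gamma(q,k)\,\nu(dq)]
$$
and
$$
\int\frac{d^2k}{(2\pi)^2}\,|\hat 1_A(k)|^2(1-\cos k\cdot r)=|A\setminus(A-r)|\le|r|_1|\partial A|. \tag{3}
$$
Averaging (3) over $r$ in a square of side $C\ell$ gives $\int_{|k|\ge1/\ell}|\hat1_A|^2\le C\ell|\partial A|$. The dyadic shell $|k|\asymp1/\ell$ thus contributes to $|\bar\mu(W_A)|$ at most
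$$
C|\partial A|\int\min\big(1,(\ell|q|)^{-1}\big)\operatorname{tr}\nu(dq).
$$
The region $|k|\le1/R$ contributes at most $C|A|/R\le C_K|\partial A|$. The sum of the minima over dyadic $\ell\le R$ is at most $2$ plus the number of these $\ell$ with $|q|\le1/\ell$. Finally, $\operatorname{tr}\nu\{|q|\le1/\ell\}\le C\bar\mu(|M_\ell|^2)$. ∎

Our main tool concerns the torque
$$
\tau_i=\partial H/\partial\psi_i=S_i^\perp\cdot\sum_jJ(j-i)S_j ,
$$
where $\perp$ denotes rotation by $\pi/2$. Fix an even $K$ and a site $o\in\{0,\dots,K-2\}^2$. Let $V$ be a smooth function of the angles $\psi$ in the cell $\{0,\dots,K-1\}^2$. Assume that $V=0$ at $\psi_o=\pm\Delta$ and that $|V|,|\partial_oV|\le4$, where $\partial_o=\partial/\partial\psi_o$. Put $b(\mu)=\mu(V\tau_o)$.

**Lemma 2.** *For any states $\mu,\mu'$ and any power of two $R\ge4$,*
$$
|b(\mu)-b(\mu')|\le\frac{C_K}{(\ln R)^{1/4}}\Big[1+R\,\varepsilon(\mu)+R\,\varepsilon(\mu')+B_R(\mu)+B_R(\mu')\Big].
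$$

The idea is to bias the disorder toward one state on each side of a random curve. The bias is too weak to be detected, but a wall along the curve would profit from it. The curve is adapted from the unpredictable paths of Refs. [14,15], and the second moment estimate follows their use in path detection [16]. The advantage of walls that are rough on all scales is known for the random field Ising model [17].

*Proof. Step 1: the curve.* Let $U_{\ell,a}$ be independent and uniform in $[-1,1]$. For $0\le x<R$ set
$$
\gamma(x)=\Big\lfloor(\log_2R)^{-1/2}\sum_{\ell=1,2,4,\dots,R/2}\ \sum_{t=0}^{x-1}U_{\ell,\lfloor t/\ell\rfloor}\Big\rfloor .
$$
By independence, the mean of $|\gamma(x+1)-\gamma(x)|$ is at most $2$. Let $\gamma'$ be an independent copy, and let $\mathcal N$ count the $x$ with $\gamma(x)\equiv\gamma'(x)\pmod R$.

The interval $\{x,\dots,x+k-1\}$ contains an aligned dyadic block of length $\ell>k/4$. The variable of that block does not enter $\gamma(0),\dots,\gamma(x)$. Its contribution to the sum defining $\gamma(x+k)$ is uniform on an interval of length $2\ell(\log_2R)^{-1/2}\le R$. Given $\gamma'$ and $\gamma(0),\dots,\gamma(x)$, a coincidence at $x+k$ therefore has probability at most $2(\log_2R)^{1/2}/k$.

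The sum of these bounds over $k<R$ is at most $G=C(\ln R)^{3/2}$. Expanding the product over $x$ and conditioning successively, we find that the mean of $(1+z)^{\mathcal N}$ is at most $(1+z)\sum_{j\ge0}(zG)^j$ for $z\ge0$. We can therefore choose $\kappa=c(\ln R)^{-3/4}\le1/8$ so that the mean of $e^{16\kappa^2\mathcal N}$ is at most $3$.

*Step 2: the bias.* On $\mathbb Z_R$ take the discrete Hilbert kernel
$$
f(y)=\frac{2\kappa}R\sum_{j=1}^{R/2-1}\sin\frac{2\pi jy}R .
$$
It equals $(2\kappa/R)\cot(\pi y/R)$ for odd $y$ and vanishes for even $y$. Thus $\sum_{0<y<R/2}f(y)\ge c\kappa\ln R$. Its Fourier series gives
$$
\sum_yf(y)f(y+t)=\kappa^2\Big[\delta_{t,0}-\frac{1+(-1)^t}R\Big]\le\kappa^2\delta_{t,0}. \tag{4}
$$

Consider an $R\times R$ array of cells $a=(x,y)$. Let $o_a$ and $V_a$ be the corresponding translates of $o$ and $V$, and put $f_a=f(y-\gamma(x))$. Define new angles $\psi'$ by changing only those at the sites $o_a$, according to
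$$
\psi'_{o_a}-f_aV_a(\psi')=\psi_{o_a}.
$$
Since $|f_a|\le1/8$, this is a diffeomorphism of $[-\Delta,\Delta]$, and $\psi'_{o_a}-\psi_{o_a}=f_aV_a(\psi)+O(f_a^2)$.

Given $\gamma$, the law of $\psi'$ has density $\rho_\gamma=\prod_a(1-f_a\partial_{o_a}V_a)$ relative to that of $\psi$. We have $\mathbb E\,\partial_oV=0$ and $I=\mathbb E(\partial_oV)^2\le16$. Writing $f_a'$ for the bias built from $\gamma'$, we get from (4)
$$
\mathbb E\rho_\gamma\rho_{\gamma'}=\prod_a(1+If_af_a')\le e^{16\kappa^2\mathcal N}.
$$
The density averaged over $\gamma$ thus has variance at most $2$. By (2) and the Cauchy–Schwarz inequality, every fixed square $\Lambda$ of side $KR$ satisfies
$$
\mathbb E_\gamma\mathbb EF_\Lambda(\psi')\le p|\Lambda|+C_KR. \tag{5}
$$

*Step 3: the gain.* Let $A$ be the union of the cells with $0<(y-\gamma(x))\bmod R<R/2$, and let $A'$ be the union of the others. The mean values of $|\partial A|$ and $|\partial A'|$ are at most $C_KR$. Moreover,
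$$
\Phi:=\sum_{a\subset A}f_a=-\sum_{a\subset A'}f_a\ge cR(\ln R)^{1/4},
$$
and $\Phi$ does not depend on $\gamma$.

The Hessian of $H_A$ in $\psi$ has bounded absolute row sums, and $\sum_af_a^2\le R$. Also, by (3),
$$
\Big(\sum_{i\in A}|\tau_i-\partial_iH_A|^2\Big)^{1/2}\le\sum_r\|J(r)\|\,(|r|_1|\partial A|)^{1/2}\le C|\partial A|^{1/2}.
$$
Taylor's formula therefore gives, for every $n$,
$$
H_A(\psi',n)\le H_A(\psi,n)+\sum_{a\subset A}f_aV_a\tau_{o_a}+C(R+|\partial A|).
$$
Use the marginal of $\mu_\psi$ on $A$ as a trial distribution for $F_A(\psi')$. Since $\mu(H_A)=|A|e(\mu)-\mu(W_A)/2$, we obtain
$$
\mathbb EF_A(\psi')\ge|A|\,[p-\varepsilon(\mu)]+\tfrac12\mu(W_A)-b(\mu)\Phi-C(R+|\partial A|).
$$
The same holds for $A'$ and $\mu'$, with $-\Phi$ in place of $\Phi$.

These bounds and (5) remain valid if $A$, $A'$ and $\Lambda=A\cup A'$ are shifted by $-t$, with $t\in\{0,1\}^2$, because each $o_a$ stays in its shifted cell. Add the two bounds and average over $t$ and $\gamma$. By (2), (5) and Lemma 1,
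$$
[b(\mu')-b(\mu)]\,\Phi\le C_KR\,\big[1+R\varepsilon(\mu)+R\varepsilon(\mu')+B_R(\mu)+B_R(\mu')\big].
$$
Exchanging $\mu$ and $\mu'$ completes the proof. ∎

## III. Results

We begin with bounds that need no hypotheses. They are informative for weak disorder and low temperature.

**Theorem 1.** *There are constants $C,c>0$ such that, for all $0<\Delta\le\pi/4$, $T\ge0$ and even $L\ge4$,*
$$
\mathbb E\langle|Q|\rangle\le\frac C{\Delta^2}\Big[(\ln L)^{-1/4}+e^{-c/(\Delta^2+T)}\Big], \tag{6}
$$
$$
\mathbb E\langle D\rangle\le C\Big[\frac{\ln L}L+e^{-c/(\Delta^2+T)}\Big]. \tag{7}
$$

In particular, there is $c_1>0$ such that, for small $\Delta$, $T\le c_1/|\ln\Delta|$ and $\ln L\ge\Delta^{-12}$, Eqs. (1) and (6) give
$$
\mathbb E\langle|Q|\rangle\le C\Delta,\qquad \mathbb E\langle\phi\rangle\le1/\sqrt2+C\Delta .
$$
The ground states of the pure system have $|Q|=\phi=1$.

For the proof we need the cost of a broken bond. The following spectral bound is of the type obtained by reflection positivity in Refs. [1,18]. We derive the planar version for completeness. Put $J_0=\hat J^{xx}(0,\pi)=\hat J^{yy}(\pi,0)$.

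**Lemma 3.** *As an inequality between matrices,*
$$
\hat J(k)-J_0\ge c\operatorname{diag}\Big(\sin^2\tfrac{k_x}2+\cos^2\tfrac{k_y}2,\ \cos^2\tfrac{k_x}2+\sin^2\tfrac{k_y}2\Big).
$$

*Proof.* By continuity we may take $k_x\notin2\pi\mathbb Z$. For $y\ne0$, the Fourier transform of $|r|^{-1}$ in $x$ at wave number $a$ is $\int_{\mathbb R}dt\,e^{-\omega|y|}/\omega$, with $\omega=(a^2+t^2)^{1/2}$. Apply Poisson summation in $x$ and sum the geometric series in $y$. The row $y=0$ is diagonal and does not depend on $k_y$. We find
$$
\hat J(k)-\operatorname{diag}\big(\hat J^{xx}(k_x,\pi),\hat J^{yy}(k_x,0)\big)=\sum_{a\in k_x+2\pi\mathbb Z}\int dt\,\frac{2\,v\otimes v}{\omega(\cosh\omega-\cos k_y)},
$$
where
$$
v=\Big(a\sqrt{\tanh\tfrac\omega2}\,\cos\tfrac{k_y}2,\ \ \omega\sqrt{\coth\tfrac\omega2}\,\sin\tfrac{k_y}2\Big).
$$
Keep only one term with $a\in[\pi,3\pi]$, and only $t\in[0,1]$. The denominator is then bounded. The ratio $a\tanh(\omega/2)/\omega$ of the two prefactors in $v$ is strictly monotone in $t$. By compactness in $a$, the right side is at least $c\operatorname{diag}(\cos^2\frac{k_y}2,\sin^2\frac{k_y}2)$.

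The diagonal entries of this inequality, with the symmetry $x\leftrightarrow y$, also give
$$
\hat J^{xx}(k_x,\pi)=\hat J^{yy}(\pi,k_x)\ge J_0+c\sin^2\tfrac{k_x}2,
$$
$$
\hat J^{yy}(k_x,0)=\hat J^{xx}(0,k_x)\ge J_0+c\cos^2\tfrac{k_x}2 .
$$
Together these bounds prove the lemma. ∎

**Lemma 4.** *There is $c_0>0$ such that the density $d$ of broken bonds in any state satisfies $d\le C(w+\varepsilon(\mu))$, where $w=e^{-c_0/(\Delta^2+T)}$.*

*Proof.* Assume $d>0$ and put $d_*=d\ln(e/d)$. Write $S=s+\delta$, and let $J'$ be convolution with $J$, minus $J_0$ times the identity. Since $|S_i|=1$,
$$
e(\mu)=\tfrac12J_0+\tfrac12\bar\mu\big(s_0\cdot(J's)_0\big)+\bar\mu\big(\delta_0\cdot(J's)_0\big)+\tfrac12\bar\mu\big(\delta_0\cdot(J'\delta)_0\big). \tag{8}
$$
The right side in Lemma 3 is, up to a constant, the symbol of $\sum|\sigma_i-\sigma_j|^2$ over bonds. So the second term of (8) is at least $cd$.

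Let $s^*$ be the collinear pattern with $s_0^*=s_0$, and put $z=s-s^*$. Then $J's^*=0$ and
$$
\bar\mu(z_r\ne0)\le\min(1,C|r|d). \tag{9}
$$
For the component $z^x$ we sum by parts:
$$
2\sum_rJ(r)z^x_r=\sum_rJ(r)(z_r^x+z^x_{r+e_y})+\sum_r[J(r)-J(r-e_y)]z_r^x .
$$
Only broken bonds contribute to the first sum. The kernel in the second is $O(|r|^{-4})$. The component $z^y$ is treated likewise, using $e_x$. By (9), the third term of (8) is $O(\Delta d)$.

In the last term of (8), replacing $s$ by $s^*$ costs at most $C\Delta^2d_*$, again by (9). After this replacement $\frac12\delta_0\cdot(J'\delta)_0$ equals $u^+(\psi)$ or $u^-(\psi)$, according to the sign of $\eta_0$. These two functions have the same mean $\bar u$, by rotation symmetry. Put $\xi_0=(u^+-u^-)/2$, with translates $\xi_r$. This is the effective random field, and the last term of (8) is
$$
\bar u+\bar\mu(\eta_0\xi_0)+O(\Delta^2d_*).
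$$
Changing $\psi_j$ changes $\xi_r$ by at most $C\Delta^2(1+|j-r|)^{-3}$. McDiarmid's inequality [13] then gives, for finitely supported $g$,
$$
\mathbb P\Big(\Big|\sum_rg(r)\xi_r\Big|>t\Big)\le2\exp\Big(-\frac{ct^2}{\Delta^4\|g\|_2^2}\Big). \tag{10}
$$

Let $\ell=\lceil1/d\rceil$, and let $\bar\xi$ be the average of $\xi$ over $[0,\ell)^2$. Join the origin to a uniformly chosen site of this square by a monotone lattice path that follows the straight segment. The probability $g_e(r)$ that the path uses the bond $(r,r+e)$ is at most $C/(1+|r|)$, so $\|g_e\|_2^2\le C\ln(e\ell)$. Telescoping along the path and using translation invariance,
$$
\bar\mu(\eta_0\xi_0)=\bar\mu(\eta_0\bar\xi)+\sum_{e=e_x,e_y}\bar\mu\Big((\eta_0-\eta_{-e})\sum_rg_e(r)\xi_r\Big).
$$
By (10), the first term is $O(\Delta^2/\ell)$. The others are supported on events of probability at most $2d$, so (10) bounds each by $C\Delta^2\|g_e\|_2\,d\sqrt{\ln(e/d)}$. Hence $|\bar\mu(\eta_0\xi_0)|\le C\Delta^2d_*$.

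Conditioning each spin on its left neighbor gives $\mathcal S(\mu)\le Cd_*$. A collinear trial state gives $p\ge-J_0/2-\bar u$. Altogether,
$$
\varepsilon(\mu)\ge d\,\big[c-C\Delta-C(\Delta^2+T)\ln(e/d)\big].
$$
If $\Delta^2+T$ is small, then either $d\le ew$ or the bracket exceeds $c/3$, for a suitable $c_0$. If it is not small, $w$ is bounded below and the claim is trivial. ∎

*Proof of Theorem 1.* The bounds are trivial for $T>1$, and $T=0$ follows by letting $T\downarrow0$ at fixed $L$. So let $0<T\le1$.

Tile the plane with independent copies of the periodic sample, angles and spins included, and average over even translations. By (2) and concavity of the entropy, the resulting state has $\varepsilon\le C\ln L/L$. Lemma 4 gives (7).

To prove (6), let $R$ be the largest power of two not exceeding $\min(\sqrt L,\exp w^{-1/2})$. If $R<4$, the bound is trivial. Otherwise put $\lambda=1/R$. Let $F^{\pm}$ be defined like $F_\Lambda$, but with the Hamiltonian $H_\Lambda\mp\lambda NQ$. By Jensen's inequality,
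$$
\lambda N\langle|Q|\rangle\le T\ln\big\langle e^{\lambda N|Q|/T}\big\rangle\le\max_\pm F^\pm-F_\Lambda+CL\ln L. \tag{11}
$$
The variables $F^\pm$ have equal means, by rotation symmetry, and variances at most $CN$. Let $\pm q$ be the mean of $Q$ in these two ensembles. Convexity in $\lambda$ gives
$$
\mathbb E\langle|Q|\rangle\le q+CL^{-1/2}\ln L. \tag{12}
$$
Tiling with the two ensembles gives states $\mu^\pm$ with $\bar\mu^\pm(\eta_0)=\pm q$ and
$$
\varepsilon(\mu^\pm)\le2\lambda+C\ln L/L\le C/R .
$$
By Lemma 4, both have $d\le C(w+1/R)\le C(\ln R)^{-2}$.

We next bound $B_R$. A block of even side $\ell$ carries a single collinear pattern, except with probability $C\ell^2d$. For each of the four fixed patterns, $M_\ell$ has mean zero and mean square at most $\ell^{-2}$ over the disorder. Thus
$$
\bar\mu^\pm(|M_\ell|^2)\le4\ell^{-2}+C\ell^2d .
$$
By convexity the left side cannot increase when $\ell$ is doubled. It is therefore at most $C(\ell^{-2}+\sqrt d)$ for all dyadic $\ell$, and
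$$
B_R(\mu^\pm)\le C(1+\sqrt d\,\ln R)\le C.
$$

Now apply Lemma 2 with $K=2$, $o=0$ and
$$
V=(1-\psi_0^2/\Delta^2)(\psi_{e_y}-\psi_{e_x}).
$$
For a fixed collinear pattern, only the sites $e_x$ and $e_y$ contribute to $\mathbb E(V\tau_0)$. Using $J(e_x)=\operatorname{diag}(-2,1)$ and $J(e_y)=\operatorname{diag}(1,-2)$, we get
$$
\mathbb E(V\tau_0)=b_*\big[s_0^\perp\cdot J(e_y)s_{e_y}^\perp-s_0^\perp\cdot J(e_x)s_{e_x}^\perp\big]=b_*\eta_0,
$$
where
$$
b_*=\mathbb E\big[(1-\psi_0^2/\Delta^2)\cos\psi_0\big]\ \mathbb E[\psi_0\sin\psi_0]\ge c\Delta^2 .
$$

To evaluate $b(\mu^\pm)$, average $V_a\tau_{o_a}$ over the cells of an $\ell\times\ell$ block. In each torque, replace $s$ by the collinear pattern that agrees with it at $o_a$. By (9) this costs $Cd_*$. Except with probability $C\ell^2d$, the whole block carries one pattern. For each fixed pattern, the average has mean $b_*\eta$ and, by Efron–Stein, variance at most $C\ell^{-2}$. Choosing $\ell\asymp d^{-1/3}$ gives
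$$
|b(\mu^\pm)\mp b_*q|\le C(d_*+\ell^2d+\ell^{-1})\le Cd^{1/3}.
$$
Lemma 2 now yields
$$
b_*q\le C(\ln R)^{-1/4}\le C\big[(\ln L)^{-1/4}+w^{1/8}\big].
$$
With (12), this proves (6). ∎

Theorem 1 is compatible with the order seen in small samples. At $T=0$, by (7), a block in a large sample is typically a single domain as long as its side is below $\exp(c\Delta^{-2})$. By (6), the global orientation is lost once $\ln L\gg\Delta^{-8}$. We have not computed the constants.

We next discuss arbitrary disorder and positive temperature, which includes all the values of $\Delta>0$ simulated in Ref. [3]. Let $p(h)$ be defined like $p$, in a uniform field $h$ along $x$. Its right derivative $M(h)$ is the magnetization. By *pure states* we mean extremal infinite-volume Gibbs measures at $h=0$ [19].

**Theorem 2.** *Let $0<\Delta\le\pi/4$ and $T>0$. Suppose that*

*(a) $M(h)=o(|\ln h|^{-3/4})$ as $h\downarrow0$, and*

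*(b) almost every sample has at most countably many pure states.*

*Then $\mathbb E\langle\phi^2\rangle\to0$ as $L\to\infty$.*

A conventional antiferromagnetic phase, with four pure states and a finite uniform susceptibility, would satisfy both conditions. It therefore cannot exist. Condition (a) also allows any power law $M\sim h^{1/\delta}$.

The proof recovers spin correlations from torques, by means of the following lemma. From here on constants may depend on $\Delta$ and $T$. Fix $i\ne j$, and call a function *admissible* if it has the form
$$
Z(\psi_i,\psi_j)=\sum_{n_i,n_j}e^{-S_i\cdot J(j-i)S_j/T}\int e^{-(h_i\cdot S_i+h_j\cdot S_j)/T}\,dP(h_i,h_j),
$$
where $P$ is a compactly supported probability measure. The summands, divided by $Z$, define a law for the two spins.

**Lemma 5.** *Suppose that admissible functions satisfy $Z_1\cdots Z_k=\mathrm{const}\cdot Z_1'\cdots Z_k'$. Then, after reordering, $Z_l$ and $Z_l'$ give the same mean of $S_i\otimes S_j$ at all real angles, for each $l$.*

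*Proof.* Let $\vartheta$ be the polar angle of $j-i$, and put $g=1/(2T|j-i|^3)$. Then
$$
-S_i\cdot J(j-i)S_j/T=g\cos(\theta_i-\theta_j)+3g\cos(\theta_i+\theta_j-2\vartheta).
$$
Define
$$
X_1=e^{g\cos(\psi_i-\psi_j)},\qquad X_2=e^{3g\cos(\psi_i+\psi_j-2\vartheta)},
$$
and define $X_3,X_4$ likewise with sines. The sixteen values of $(n_i,n_j)$ form eight classes under reversal of both spins. Their pair Boltzmann factors are the eight distinct monomials $X_1^{\pm1}X_2^{\pm1}$ and $X_3^{\pm1}X_4^{\pm1}$.

An admissible $Z$ is thus a Laurent polynomial in $X_1,\dots,X_4$. Its eight coefficients are positive at real angles. They belong to the integral domain $\mathcal R$ of entire functions that are $2\pi$-periodic in each angle and bounded by $C\exp(Ce^{|\operatorname{Im}\psi_i|}+Ce^{|\operatorname{Im}\psi_j|})$ for some $C$.

We claim that $X_1,\dots,X_4$ are algebraically independent over $\mathcal R$. We use a variant of Borel's theorem on exponential sums: if
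$$
\sum_lc_l(z)e^{\lambda_lz^2}=0\quad\text{for }|z|>1,
$$
with finitely many distinct $\lambda_l$ and holomorphic $c_l$ bounded by $Ce^{C|z|}$, then every $c_l$ vanishes. To see this, discard the zero terms and take $|\lambda_l|$ maximal. The identity forces $|c_l|\le Ce^{-c|z|^2}$ in an open sector. The mean of $\ln|c_l|$ on $|z|=r$ is then at most $-cr^2$ for large $r$. This contradicts the convexity of that mean in $\ln r$.

Now restrict a polynomial relation over $\mathcal R$ to the complex line $(\psi_i,\psi_j)=(u+\zeta,v+\zeta)$, with $u,v$ real and $z=e^{i\zeta}$. On this line $X_1$ and $X_3$ are constant. Distinct monomials in $X_2,X_4$ equal $\exp(\lambda z^2+\bar\lambda z^{-2})$ with distinct $\lambda$. The coefficient of each such monomial therefore vanishes on every such line, and hence identically. The lines $(u+\zeta,v-\zeta)$ separate the monomials in $X_1,X_3$ in the same way. This proves the claim.

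The assumed identity thus holds between Laurent polynomials over the fraction field of $\mathcal R$. Each factor is irreducible, by the Newton polytope method [20]. Indeed, its polytope has vertices $(\pm1,\pm1,0,0)$ and $(0,0,\pm1,\pm1)$, so it is a cross-polytope. A factorization would express it as a Minkowski sum of lattice polytopes. By Shephard's theorem [21], every summand of a polytope whose two-dimensional faces are triangles is a translate of a multiple of it. The edge from $(1,1,0,0)$ to $(0,0,1,1)$ is primitive, so that multiple is $0$ or $1$. One factor is therefore a monomial.

By unique factorization, after reordering, $Z_l$ is a monomial multiple of $Z_l'$. Their polytopes agree, so their coefficient vectors are proportional. They then assign the same probabilities to the eight classes, and these determine the mean of $S_i\otimes S_j$. ∎

*Proof of Theorem 2. Step 1: the torque is unique.* Call a state *Gibbsian* if $\mu_\psi$ is a Gibbs measure for almost every $\psi$. Given the spins outside a square $\Lambda$ of side $\ell$, the spins inside then have a Boltzmann law whose energy is within $C\ell\ln\ell$ of $H_\Lambda$. Since conditioning lowers entropy, it follows that $\varepsilon(\mu)=0$.

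Apply the argument of (11) to this conditional law, with $hM^x_\ell$ in place of $\lambda Q$. The two free energies $F^\pm$ now coincide, by spin reversal. By tiling, their mean is $\ell^2p(h)+O(\ell\ln\ell)$, uniformly in $h$. Convexity of $p$ gives
$$
\bar\mu(|M_\ell^x|)\le M(h)+\frac{C\ln\ell}{h\ell},
$$
and the same bound holds for $M_\ell^y$. With $h=\ell^{-1/2}$, condition (a) implies $B_R(\mu)=o((\ln R)^{1/4})$.

Letting $R\to\infty$ in Lemma 2, we see that $\mu(V\tau_o)$ is the same in all Gibbsian states. Any smooth function of finitely many angles that vanishes at $\psi_i=\pm\Delta$ becomes an allowed $V$ after an even translation and a rescaling. Such functions are dense in $L^2$. Any two Gibbsian states therefore satisfy
$$
\mu_\psi(\tau_i)=\mu'_\psi(\tau_i)\quad\text{for all }i\text{ and almost all }\psi. \tag{13}
$$

*Step 2: order would give two distinct states.* Suppose that $\mathbb E\langle\phi^2\rangle\ge c>0$ along a sequence of sizes. Take a weak limit $\mu^0$ of the joint laws of angles and spins. It is a Gibbsian state, because $J$ is absolutely summable. By convexity, the mean square staggered magnetization of every fixed block is also at least $c$. By the ergodic theorem, the spatial average $m$ exists almost surely, and $\mu^0(|m|^2)\ge c$.

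Since $|m|^4=(m_x^2-m_y^2)^2+4m_x^2m_y^2$, one of the four quantities $\pm(m_x^2-m_y^2)$, $\pm m_xm_y$ is positive with positive probability. Call it $\Theta$. A rotation by $\pi/2$ or a unit translation reverses its sign.

By (b), $\mu^0_\psi$ is a countable mixture of pure states, and $m$ is almost surely constant in each of them. This decomposition is measurable and translation covariant in $\psi$, because the pure state of a configuration is the limit of its finite-volume conditional laws [19]. By ergodicity of the disorder, almost every $\psi$ has components with $\Theta>0$. Among these, keep the ones of largest weight. Their number $k$ is finite and, by ergodicity, constant.

Let $\mu_\psi$ be their uniform mixture. This defines a Gibbsian state $\mu$. Let $\mu'$ be its image under the symmetry that reverses $\Theta$. Then
$$
\mu(\Theta)>0>\mu'(\Theta). \tag{14}
$$

*Step 3: the two states have the same correlations.* Fix $i\ne j$, and fix a typical value of all angles other than $\psi_i,\psi_j$. Deleting the couplings of $i$ and $j$ changes the energy by a bounded amount. Reweighting therefore gives, for every $(\psi_i,\psi_j)$, a bijection between the pure states of the full system and those of the system without these two sites. The latter form a countable set that does not depend on $(\psi_i,\psi_j)$.

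Each member $\alpha$ of this set defines an admissible $Z_\alpha$, where $P$ is the law of the dipolar fields that the other spins produce at $i$ and $j$. In the corresponding state of the full system, the mean torques at $i$ and $j$ are the two components of $-T\nabla\ln Z_\alpha$.

Up to a null set, the square $[-\Delta,\Delta]^2$ splits into countably many pieces on which the labels $\alpha_1,\dots,\alpha_k$ of $\mu_\psi$ and $\alpha_1',\dots,\alpha_k'$ of $\mu'_\psi$ are fixed. On a piece of positive area, (13) says that
$$
\sum_l\big(\ln Z_{\alpha_l}-\ln Z_{\alpha_l'}\big)
$$
has zero gradient almost everywhere. This function is real analytic on $\mathbb R^2$, so it is constant. Lemma 5 then shows that $\mu_\psi(S_i\otimes S_j)=\mu'_\psi(S_i\otimes S_j)$ almost surely.

Averaging over $i$ and $j$ with the staggered signs gives $\mu(m\otimes m)=\mu'(m\otimes m)$. This contradicts (14). ∎

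In sum, random tilts of the easy axes generate a random field of strength $\Delta^2$ on the orientation of the dipolar antiferromagnet, and the long range of the interaction does not protect the collinear state from it. For weak disorder and $T\le c_1/|\ln\Delta|$ we have proved this without hypotheses, which gives $\mathbb E\langle\phi\rangle\le1/\sqrt2+O(\Delta)$ in large systems. The stronger conclusion $\phi\to0$, for all $\Delta>0$ and $T>0$, rests on conditions (a) and (b), which we have not derived from the Hamiltonian. Our results neither establish nor exclude the algebraic order suggested in Ref. [3] for $\Delta=\pi/4$.

## References

[1] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981).

[2] A. Giuliani, J. L. Lebowitz and E. H. Lieb, *Striped phases in two dimensional dipole systems*, arXiv:0707.3760.

[3] J. J. Alonso, *Phase transitions in systems of magnetic dipoles on a square lattice with quenched disorder*, arXiv:0809.2381.

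[4] D. Schildknecht, L. J. Heyderman and P. M. Derlet, *Phase diagram of dipolar-coupled XY moments on disordered square lattices*, arXiv:1804.07498.

[5] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[6] J. F. Fernández, Europhys. Lett. **5**, 129 (1988).

[7] S. S. Kunwar, A. Sen, T. Vojta and R. Narayanan, *Tuning a random field mechanism in a frustrated magnet*, arXiv:1803.05597.

[8] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[9] P. Dario, M. Harel and R. Peled, *Quantitative disorder effects in low-dimensional spin systems*, arXiv:2101.01711.

[10] I. Ayuso Ventura, L. Chiarini, T. Helmuth and E. Powell, *Imry–Ma phenomenon for the hard-core model on $\mathbb Z^2$*, arXiv:2601.05798.

[11] J. Ding, F. Huang and J. Maia, *Phase transitions in low-dimensional long-range random field Ising models*, arXiv preprint (2024).

[12] R. B. Griffiths, Phys. Rev. **176**, 655 (1968).

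[13] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[14] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998).

[15] O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).

[16] E. Arias-Castro, E. J. Candès, H. Helgason and O. Zeitouni, *Searching for a trail of evidence in a maze*, arXiv:math/0701668.

[17] J. Ding and M. Wirth, Duke Math. J. **172**, 1781 (2023).

[18] A. Giuliani, *Long range order for lattice dipoles*, arXiv:0803.3576.

[19] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed. (de Gruyter, 2011), Chap. 7.

[20] S. Gao, J. Algebra **237**, 501 (2001).

[21] G. C. Shephard, Mathematika **10**, 89 (1963).
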